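\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\FF}{{\cal F}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{An integral geometry theorem and its applications: hyperbolic
hypersurfaces and the tomographic problem with an opaque convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In tomography with an opaque convex obstacle, the integrals over the
hyperplanes missing the obstacle do not determine a function of polynomial
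decay. Grinevich and Santini showed that, in the plane, they do determine its
integral over the boundary of a parabolic obstacle, as they do for an ellipse,
and expected an extension to other convex bodies. We find, in every dimension,
all the hypersurface integrals that these data determine. The hypersurfaces
are exactly the zero sets of hyperbolic polynomials, of arbitrary degree, and
the weights are polynomial multiples of the standard layer, with a sharp bound
on the degree. Neither smoothness nor boundedness is assumed, and the
reconstruction is explicit. It follows that an integral over the boundary
alone can be recovered only for ellipsoids, elliptic paraboloids, cylinders
over them, slabs and half-spaces. So the expected extension is false for
functions of polynomial decay. We also show that it becomes true, for every
bounded obstacle with analytic and positively curved boundary, if the function
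is supported close to the obstacle.
\end{abstract}

\section{Introduction}

The exterior problem of tomography (see \cite{Natterer} for an account)
concerns a function $f$ on $\RR^n$, $n\ge2$, surrounding an opaque obstacle
$K$. In this paper $K\ne\RR^n$ is an open convex set, possibly unbounded, and
$0\in K$. One measures only the partial Radon data
\begin{equation}\label{data}
Rf(\omega,p)=\int_{\omega\cdot x=p}f\,dS,\qquad \omega\in\Sp,\quad
p\ge h(\omega):=\sup_{x\in K}\omega\cdot x .
\end{equation}
For bounded $K$ these data determine a rapidly decaying $f$ outside $K$, but
very unstably. If $f$ decays only like a power, there is an
infinite-dimensional null space \cite{Quinto}.

Grinevich and Santini \cite{GS} proposed to look instead for an integral of
$f$ over $\partial K$. For the circle, and so for the ellipse, this is
possible by the formulas of Cormack \cite{Cormack}. The main lemma of
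\cite{GS}, motivated by the nonlocality of the Pavlov equation, does the same
for the parabola: it recovers
\begin{equation}\label{parabola}
\int_{-\infty}^{\infty} f(c_0-c_2x_2^2,x_2)\,dx_2
\end{equation}
from the lines that do not cross the curve. The authors of \cite{GS} expected
these two results to extend to a larger class of convex obstacles. Here we
settle this question, by describing all the hypersurfaces, and all the weights
on them, for which such a lemma holds.

The closest earlier results concern a dual problem. Boman
\cite{Boman1,Boman2} proved that, if the Radon transform of a nonzero
compactly supported distribution is supported on the supporting planes of a
bounded convex domain, then the domain is an ellipsoid. After the change of
variables (\ref{F}) below, this essentially contains the statement that a
\emph{bounded} obstacle with a recoverable \emph{boundary} integral is an
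ellipsoid, and we do not claim that case as new. Our use of Hankel matrices of
moments also follows \cite{Boman1}. Recently H\"agg \cite{Hagg} proved that a
nonzero function compactly supported in a planar convex domain, with zero
integrals over the lines meeting a second convex domain, exists if and only if
an ellipse fits between the two. In both theorems the answer is a bounded
quadric. In the classification below, unbounded obstacles and hypersurfaces
with any finite number of sheets are allowed, and the quadrics turn out to be
the degree two members of an infinite family.

We remark that the measures in this family are known in potential theory.
Arnold \cite{Arnold} and Givental \cite{Givental} used them to extend Newton's
theorem on the attraction of a spherical shell to hyperbolic hypersurfaces.
Our reconstruction kernel is built from the fundamental solution of a
hyperbolic operator, and its planar form is of Herglotz--Petrovsky type
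\cite{ABG}. The passage from trace conditions to algebraicity is in the spirit
of the converse of Abel's theorem \cite{Griffiths}. To our knowledge, neither
the recovery of these layers from exterior data nor the converse statement has
appeared before.

\subsection{Summary of notation and of standard facts}

Fix an integer $N\ge n$ and put $k=N-n$. Let $\FF_N$ be the space of
continuous real functions with $|f(x)|\le C(1+|x|)^{-N}$. We call a real Radon
measure $\mu$ \emph{$N$-recoverable} if
\begin{equation}\label{mass}
\int(1+|x|)^{-N}\,d|\mu|<\infty
\end{equation}
and $\int f\,d\mu=0$ for each $f\in\FF_N$ whose data (\ref{data}) vanish. We
call it \emph{recoverable} if this holds for some $N$. No formula and no
stability is required in this definition.

\begin{enumerate}
\item \emph{Polarity.} The set
$K^\circ=\{y:\ x\cdot y<1\ \mbox{for all}\ x\in K\}$ is compact and convex,
and its support function is $H(\eta)=\inf\{s>0:\eta\in sK\}$. It has interior
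points if and only if $K$ contains no straight line. The hyperplanes missing
$K$ are $x\cdot y=1$, with $y\in K^\circ\setminus\{0\}$. For a function $G$ on
$\Sp\times\RR$ let $R^*G(y)=\int_{\Sp}G(\omega,\omega\cdot y)\,d\omega$. We
associate with $f$ the functions
\begin{equation}\label{F}
F(\omega,p)=|p|^{-n}f(\omega/p),\qquad Df=R^*F .
\end{equation}
If $f\in\FF_N$, then $|F|\le C|p|^k$. On a hypersurface with unit normal
${\bf n}$, the element of solid angle is
\begin{equation}\label{angle}
d\omega=|x|^{-n}\,|x\cdot{\bf n}|\,dS .
\end{equation}
For the hyperplane $x\cdot y=1$ this gives the classical relation (compare
\cite{CQ})
$$
Df(y)=\frac{2}{|y|}\,Rf\left(\frac{y}{|y|},\frac1{|y|}\right),\qquad y\ne0 .
$$
Thus the data (\ref{data}) are the values of $Df$ on $K^\circ\setminus\{0\}$.

\item \emph{Hyperbolic polynomials.} We call a real square-free polynomial $P$
of degree $d\ge1$ \emph{$K$-hyperbolic} if it has no zeros in $K$ and, for
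each $\omega\in\Sp$, all the roots of $r\mapsto P(r\omega)$ are real. We may
normalize $P(0)=1$. Then $\tilde P(t,\xi)=t^dP(\xi/t)$ is monic in $t$, and
for almost every $\omega$ the polynomial $\tilde P(\cdot,\omega)$ has $d$
distinct nonzero real roots $p_1,\dots,p_d$. They correspond to the points
$\omega/p_j$ of $\Gamma_P=\{x\in\RR^n:P(x)=0\}$.

By G{\aa}rding's theorem \cite{Garding}, $\tilde P$ does not vanish at a
complex point whose imaginary part lies in the component of $(1,0)$ in
$\{\tilde P\ne0\}\subset\RR^{n+1}$. This component contains all $(s,sx)$ with
$s>0$, $x\in K$. Hence
\begin{equation}\label{garding}
\tilde P(t,\xi)\ne0\quad\mbox{if}\quad(t,\xi)\in\CC^{n+1},\ \ \Im t>H(\Im\xi).
\end{equation}
In particular, $P$ has only real roots on each real line meeting $K$.

\item \emph{Layers.} For a real polynomial $Q$, consider on the smooth part of
$\Gamma_P$ the layer
\begin{equation}\label{layer}
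d\mu_{Q/P}=\sgn(x\cdot\nabla P)\,\frac{Q\,dS}{|\nabla P|},
\qquad\mbox{and put}\qquad
\Phi(t,\xi)=-\frac1{2t}\,\frac{Q(\xi/t)}{P(\xi/t)} .
\end{equation}
The residue of $\Phi(\cdot,\omega)$ at $p_j$ is the value of
$Q/(2\,x\cdot\nabla P)$ at $x=\omega/p_j$. Each line through the origin has
two directions, so (\ref{angle}) gives
\begin{equation}\label{polar}
\int f\,d\mu_{Q/P}=\int_{\Sp}\sum_{j=1}^d F(\omega,p_j)
\Res_{t=p_j}\Phi(t,\omega)\,d\omega .
\end{equation}
If $Q$ and $P$ are coprime, all these residues are nonzero for almost every
$\omega$. The roots depend continuously on $\omega$, so in this case
$\supp\mu_{Q/P}=\Gamma_P$.
\end{enumerate}

\section{A theorem from integral geometry and its applications}

Which hypersurfaces can take the place of the parabola? To avoid any
regularity assumption, call a measure \emph{thin} if it is carried by a Borel
set $\Gamma$ such that $\Gamma\cap\RR\omega$ is finite for all $\omega$ in
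some set of positive measure. Every measure on $\partial K$ is thin. So is
every measure on a compact $C^1$ hypersurface outside $K$, or on an algebraic
hypersurface.

\begin{theorem}\label{th:main}
{\rm(a)} Let $K$ contain no straight line, let $P$ be $K$-hyperbolic of degree
$d$, and let
\begin{equation}\label{degree}
\deg Q\le d+N-n-1 .
\end{equation}
If $\mu_{Q/P}$ satisfies (\ref{mass}), then it is $N$-recoverable. More
precisely, the integral
\begin{equation}\label{E}
\hat E(\xi)=\frac1{2\pi i}\oint e^{-it}\,\Phi(t,\xi)\,dt,
\end{equation}
taken around all the poles, is the Fourier transform
$\langle E,e^{-iy\cdot\xi}\rangle$ of a distribution $E$ supported in
$K^\circ$, and
\begin{equation}\label{rec}
\int f\,d\mu_{Q/P}=\langle E,Df\rangle
\end{equation}
for each Schwartz function $f$. For each $f\in\FF_N$ the integral equals
$\lim_{\delta\to0}\langle E,D_\delta f\rangle$, where $D_\delta f$ is the
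average (\ref{Ddelta}) of the data.

{\rm(b)} Conversely, for any obstacle $K$, every nonzero thin $N$-recoverable
measure equals $\mu_{Q/P}$, where $P$ is $K$-hyperbolic, $Q$ is coprime to
$P$, and (\ref{degree}) holds.
\end{theorem}

Part (a) applies to every $K$-hyperbolic $P$, even if $\Gamma_P$ is singular
or unbounded. Indeed, $Q=x\cdot\nabla P-d\cdot P$ has degree at most $d-1$,
and its layer is $d\mu=|x\cdot{\bf n}|\,dS$. By (\ref{angle}),
$\int|x|^{-n}d\mu=\frac d2|\Sp|$. Hence the data always determine
$$
\int_{\Gamma_P}f(x)\,|x\cdot{\bf n}|\,dS,\qquad f\in\FF_n .
$$
Thinness cannot be dropped in (b). For the unit ball, the measure equal to
$2^{-j}dS$ on the sphere $|x|=j$, $j=1,2,\dots$, is recoverable by (a), and
its support is not algebraic.

In the plane the kernel is an algebraic function, obtained by integrating
$Q/P$ along the same lines as $f$.

\begin{theorem}\label{th:plane}
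Let $n=2$, let $P$ be $K$-hyperbolic of degree $d$, let $\deg Q\le d-2$, and
assume that $\int(1+|x|)^{-1}d|\mu_{Q/P}|<\infty$. Then, for each Schwartz
function $f$,
\begin{equation}\label{plane}
\int f\,d\mu_{Q/P}=-\frac1{2\pi^2}\int_{S^1}d\omega\int_{h(\omega)}^{\infty}
W(\omega,p)\,\partial_pRf(\omega,p)\,dp,
\end{equation}
where
$$
W(\omega,p)=\mathrm{p.v.}\int_{-\infty}^{\infty}
\frac QP(p\omega+l\omega^\perp)\,dl .
$$
\end{theorem}

Let us look at some examples. In each of them the origin is understood to be
moved into $K$.
\begin{itemize}
\item For $P=c_0-x_1-x_2^2$ and $Q=-1$, put $I(a,b)=\int f(a+bs,s)\,ds$.
Formula (\ref{plane}) becomes
$$
\int f(c_0-s^2,s)\,ds=-\frac1{2\pi}\int_{-\infty}^{\infty}db
\int_{c_0+b^2/4}^{\infty}\frac{\partial_aI(a,b)\,da}{\sqrt{a-c_0-b^2/4}},
$$
which is the lemma of \cite{GS}.
\item Let $K$ be bounded by one branch of the hyperbola $x_1x_2=1$. The data
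determine the difference of the integrals of $f\,|dx_1/x_1|$ over the two
branches.
\item Let $K$ be bounded by the oval of the cubic $x_2^2=x_1^3-x_1$. The data
determine the difference of the integrals of $f\,|dx_1/x_2|$ over the oval and
over the unbounded branch.
\item Let $K$ be the set where $I+x_1A_1+\dots+x_nA_n$ is positive definite,
with linearly independent real symmetric matrices $A_i$. The square-free part
$P$ of the determinant is $K$-hyperbolic, and $\Gamma_P\supset\partial K$.
\end{itemize}

In the last three examples the integral generally involves the other real
sheets of the algebraic boundary of $K$. The next theorem shows that they
cannot be removed by any choice of the weight. This answers the question of
\cite{GS}.

\begin{theorem}\label{th:boundary}
The boundary $\partial K$ carries a nonzero recoverable measure if and only if
$K$ is an ellipsoid, an elliptic paraboloid, a cylinder over one of these, a
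slab or a half-space. If $K=\{P>0\}$ is an ellipsoid or an elliptic
paraboloid, with $\deg P=2$, the $N$-recoverable measures on $\partial K$ are
exactly
$$
\frac{Q\,dS}{|\nabla P|},\qquad \deg Q\le N-n+1 .
$$
\end{theorem}

In the plane, apart from the strip and the half-plane, only the ellipse and
the parabola remain. For $f\in\FF_N$, the weights that can be inserted in
(\ref{parabola}) are exactly the polynomials in $x_2$ of degree at most
$2N-2$.

One might try to escape these restrictions by passing to compactly supported
functions. The same list then describes the integrals that can be recovered
stably.

\begin{corollary}\label{cor:stab}
Let $K$ contain no straight line, and let $\mu\ne0$ be a thin measure
satisfying (\ref{mass}) for some $N$. There are $C$ and $M$ such that
\begin{equation}\label{stab}
\left|\int f\,d\mu\right|\le C\max_{|\alpha|\le M}\,\max_{K^\circ}
|\partial^\alpha Df|\qquad\mbox{for all }f\in C_c^\infty(\RR^n)
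\end{equation}
if and only if $\mu=\mu_{Q/P}$ for some $K$-hyperbolic $P$ and some $Q$.
\end{corollary}

The situation changes if the support of $f$ is confined to a fixed
neighbourhood of the obstacle. Then the expectation of \cite{GS} is correct
for a dense class of convex bodies, and one may even use the ordinary surface
measure.

\begin{theorem}\label{th:collar}
Let $K$ be bounded, let $\partial K$ be real-analytic with positive Gaussian
curvature, and let $w$ be real-analytic on $\partial K$. Let
$\varrho(\omega,\cdot)$ be the density of the image of $w\,dS$ under
$x\mapsto\omega\cdot x$. Then the function
$b=(h(\omega)-p)^{-(n-3)/2}\varrho(\omega,p)$ continues analytically across
$p=h(\omega)$, and there is $\varepsilon>0$ such that
\begin{equation}\label{collar}
\int_{\partial K}fw\,dS=(-2\pi)^{1-n}\int_{\Sp}d\omega
\int_{h(\omega)}^{h(\omega)+\varepsilon}(p-h(\omega))^{\frac{n-3}2}\,
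b(\omega,p)\,\partial_p^{n-1}Rf(\omega,p)\,dp
\end{equation}
for each smooth $f$ with compact support in
$K_\varepsilon=\{x:\mathrm{dist}(x,K)<\varepsilon\}$.
\end{theorem}

We do not determine the largest admissible $\varepsilon$.

\section{Proofs of the Theorems}

{\bf Proof of Theorem~\ref{th:main}(a):}

\emph{Step 1: the kernel.} By (\ref{degree}),
$\tilde Q(t,\xi)=t^{d+k-1}Q(\xi/t)$ is a polynomial, and
$$
\Phi=-\frac{\tilde Q}{2\,t^k\tilde P}.
$$
The polynomial $t^k\tilde P$ is homogeneous and monic in $t$. For
$\xi\in\CC^n$ its roots therefore satisfy $|t|\le C|\xi|$, and (\ref{E}) is an
entire function. By (\ref{garding}), and since $H\ge0$, the roots also satisfy
$\Im t\le H(\Im\xi)$. Take as the contour the curve at distance $1$ from their
convex hull. Its length is $O(1+|\xi|)$, and on it $|t^k\tilde P|\ge1$ and
$|e^{-it}|\le e^{1+H(\Im\xi)}$. Hence
$$
|\hat E(\xi)|\le C(1+|\xi|)^{d+k}e^{H(\Im\xi)} .
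$$
By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hormander}, $E$ is
a distribution supported in $K^\circ$.

\emph{Step 2: smooth functions.} For $\omega\in\Sp$ and $g\in C^\infty(\RR)$
we have
\begin{equation}\label{wave}
\langle E,g(\omega\cdot y)\rangle=\sum\Res_t\,g(t)\Phi(t,\omega).
\end{equation}
Here all the poles are real, and the residues are computed from the Taylor
series of $g$. Indeed, both sides are compactly supported distributions acting
on $g$. They agree for $g(t)=e^{-ist}$, $s\in\RR\setminus\{0\}$, by (\ref{E})
and because $\Phi$ is homogeneous of degree $-1$. So they coincide.

Let $G$ be smooth on $\Sp\times\RR$, and write Taylor's formula as
$$
G=\sum_{i<k}G^{(i)}(\omega)\,p^i+p^k\,G^{[k]}(\omega,p).
$$
For almost every $\omega$ the pole of $\Phi$ at $t=0$ has order at most $k$,
so the last term gives no residue there. Integrating (\ref{wave}) over the
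sphere, we obtain
\begin{align}
\langle E,R^*G\rangle={}&\sum_{i<k}\int_{\Sp}G^{(i)}(\omega)\,
\langle E,(\omega\cdot y)^i\rangle\,d\omega\nonumber\\
&+\int_{\Sp}\sum_{j=1}^dG^{[k]}(\omega,p_j)\,p_j^k
\Res_{t=p_j}\Phi(t,\omega)\,d\omega .\label{pairing}
\end{align}
The factors $\langle E,(\omega\cdot y)^i\rangle$ are polynomials in $\omega$.
Also, by (\ref{angle}) and (\ref{mass}),
\begin{equation}\label{dom}
\int_{\Sp}\sum_j\Big|p_j^k\Res_{t=p_j}\Phi\Big|\,d\omega
=\int|x|^{-N}d|\mu_{Q/P}|<\infty .
\end{equation}
If $f$ is a Schwartz function, $F$ is smooth and vanishes to infinite order at
$p=0$. Then (\ref{pairing}) with $G=F$, together with (\ref{polar}), gives
(\ref{rec}).

\emph{Step 3: functions in $\FF_N$.} Choose a smooth probability density
$\beta$ with compact support in the interior of $K^\circ$. For small
$\delta>0$, choose a smooth probability density $\gamma_\delta$ on $SO(n)$
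supported in $\|O-I\|\le\delta^2$. Put
$$
F_\delta(\omega,p)=\iint F\big(O\omega,(1-\delta)p+\delta\,z\cdot O\omega\big)
\,\beta(z)\gamma_\delta(O)\,dz\,dO .
$$
The substitution $\omega'=O\omega$ gives
\begin{equation}\label{Ddelta}
D_\delta f(y):=R^*F_\delta(y)=\iint Df\big((1-\delta)Oy+\delta z\big)\,
\beta(z)\gamma_\delta(O)\,dz\,dO .
\end{equation}
By convexity there is $c>0$ such that, for $y\in K^\circ$ and
$z\in\supp\beta$, the ball of radius $c\delta$ centred at
$(1-\delta)y+\delta z$ lies in $K^\circ$. So, for small $\delta$ and for $y$
in a neighbourhood of $K^\circ$, formula (\ref{Ddelta}) uses $Df$ only on
$K^\circ$. Thus $\langle E,D_\delta f\rangle$ is a linear function of the
data.

We can also write
$$
F_\delta(\omega,p)=\frac1\delta\iint F(O\omega,s)\,
R\beta\Big(O\omega,\frac{s-(1-\delta)p}{\delta}\Big)\gamma_\delta(O)\,ds\,dO .
$$
This function is smooth: derivatives in $p$ fall on $R\beta$, and a rotation
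of $\omega$ can be transferred to $\gamma_\delta$. From $|F|\le C|s|^k$ we get
$$
|\partial_p^iF_\delta|\le C_i\,\delta^{-i}(|p|+\delta)^k .
$$
Hence $F_\delta^{(i)}=O(\delta^{k-i})\to0$ for $i<k$. Moreover,
$F_\delta^{[k]}$ is bounded uniformly in $\delta$. For $|p|\le\delta$ this
follows from the bound on $\partial_p^kF_\delta$, and for $|p|\ge\delta$ from
the bounds on $F_\delta$ and $F_\delta^{(i)}$. Finally, $F$ is continuous for
$p\ne0$, so $F_\delta^{[k]}\to p^{-k}F$ there. Apply (\ref{pairing}) to
$G=F_\delta$. By (\ref{dom}), dominated convergence and (\ref{polar}),
$$
\lim_{\delta\to0}\langle E,D_\delta f\rangle=\int f\,d\mu_{Q/P}.
$$
In particular, the integral vanishes if the data do.\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{th:main}(b):}

\emph{Step 1: null functions.} Let $K$ contain the ball $|x|<r_0$. Functions
supported in $K$ have zero data, so $|\mu|(K)=0$. Let $Y_l$ be a spherical
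harmonic of degree $l$, where $l>j\ge k$ and $l-j$ is even. Take $f\in\FF_N$
equal to $|x|^{-n-j}Y_l(x/|x|)$ for $|x|\ge r_0$. Then $F=p^jY_l(\omega)$ for
$|p|\le1/r_0$. For $y\in K^\circ$ we have $|y|\le1/r_0$, and so
$Df(y)=\int(\omega\cdot y)^jY_l(\omega)\,d\omega=0$. Therefore
\begin{equation}\label{null}
|\mu|(K)=0,\qquad\int|x|^{-n-j}\,Y_l\Big(\frac x{|x|}\Big)\,d\mu=0
\quad(l>j\ge k,\ \ l-j\ \mbox{even}).
\end{equation}
The rest of the proof uses only (\ref{null}), (\ref{mass}) and thinness.

\emph{Step 2: moments.} Define a measure $\nu$ on
$\Sp\times\{0<|p|\le1/r_0\}$ by
$$
\int G\,d\nu=\frac12\sum_\pm\int|x|^{-n}\,
G\Big(\pm\frac x{|x|},\pm\frac1{|x|}\Big)\,d\mu(x).
$$
Then $\int F\,d\nu=\int f\,d\mu$, and $p^k\nu$ is finite by (\ref{mass}). For
$j\ge k$, the integral $\int p^jY_l\,d\nu$ vanishes by symmetry if $l-j$ is
odd, and by (\ref{null}) if $l-j$ is even and positive. So the projection of
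$p^j\nu$ to the sphere is $m_j(\omega)\,d\omega$, where $m_j$ is a homogeneous
polynomial of degree $j$.

Disintegrate $p^k\nu$ with respect to the projection $\sigma$ of $|p^k\nu|$ to
the sphere. The projections of all the measures $p^j\nu$, $j\ge k$, are
absolutely continuous. Hence, almost everywhere with respect to the singular
part of $\sigma$, the fibre measures have zero moments. They live on a compact
interval, so they vanish there. We thus obtain finite real measures
$\lambda_\omega$ on $[-1/r_0,1/r_0]$ such that
$p^k\nu=\lambda_\omega(dp)\,d\omega$ and, for almost every $\omega$,
$$
\int p^j\,\lambda_\omega(dp)=m_{k+j}(\omega),\qquad j\ge0 .
$$
For almost every $\omega$, the measure $\lambda_\omega$ is carried by
$\{p\ne0:\omega/p\in\Gamma\}$.

\emph{Step 3: rationality.} By thinness, there is an integer $s$ such that
$\lambda_\omega$ consists of at most $s$ atoms for all $\omega$ in a set which
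is not null. For these $\omega$, the Hankel matrix
$(m_{k+i+j}(\omega))_{i,j\ge0}$ has rank at most $s$. Its minors of order
$s+1$ are homogeneous polynomials, so they vanish identically. Consequently
there are polynomials $c_0(\xi),\dots,c_s(\xi)$, not all zero, with
$\sum_ic_im_{k+i+j}=0$ for all $j\ge0$. This says that the product of
$\sum_ic_it^i$ with the formal series
$$
\Psi(t,\xi)=\sum_{j\ge0}m_{k+j}(\xi)\,t^{-j-1}
$$
is a polynomial. Thus $\Psi=U/V$, with coprime $U,V\in\RR[t,\xi]$. We have
$\Psi\ne0$, because $\mu\ne0$. Since $\Psi$ is homogeneous of degree $k-1$,
unique factorization shows that $V$ and $U$ are homogeneous, of degrees $d$
and $d+k-1$ for some $d$. Here $d\ge1$, since $\Psi$ contains only negative
powers of $t$.

We claim that $V(1,0)\ne0$. The polynomials $U(1,\xi)$ and $V(1,\xi)$ are
coprime, and $U(1,\xi)=V(1,\xi)\sum_jm_{k+j}(\xi)$ as formal power series. By
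Krull's intersection theorem, $V(1,\xi)$ then divides $U(1,\xi)$ in the local
ring of $\RR[\xi]$ at the origin. That is, it divides $U(1,\xi)Z(\xi)$ for a
polynomial $Z$ with $Z(0)\ne0$. So it divides $Z$, and the claim follows. We
normalize $V(1,0)=1$, so that $V$ is monic of degree $d$ in $t$.

\emph{Step 4: hyperbolicity.} For almost every $\omega$, the polynomials
$U(\cdot,\omega)$ and $V(\cdot,\omega)$ have no common root, and
$$
\frac{U(t,\omega)}{V(t,\omega)}=\int\frac{\lambda_\omega(dp)}{t-p}.
$$
This identity holds for large $|t|$ by expansion, and then for all nonreal
$t$. The right-hand side is holomorphic off the real axis and is
$O(1/|\Im t|)$. Hence the $d$ roots $p_j$ of $V(\cdot,\omega)$ are real and
simple, and
$$
\lambda_\omega=\sum_{j=1}^d\Big(\Res_{t=p_j}\Psi(t,\omega)\Big)\delta_{p_j},
$$
with all the masses nonzero. Since $\lambda_\omega$ has no atom at $0$, no
$p_j$ is zero. It follows that $P(x)=V(1,x)$ has degree $d$ and is
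square-free. By continuity of the roots, $P$ has only real roots on every line
through the origin.

Put $Q(x)=-2U(1,x)$. Then $Q$ is coprime to $P$ and satisfies (\ref{degree}),
and the function $\Phi$ in (\ref{layer}) equals $t^{-k}\Psi$. Comparison with
(\ref{polar}) gives $\mu=\mu_{Q/P}$. Finally, $\Gamma_P=\supp\mu$ does not
meet $K$, so $P$ is $K$-hyperbolic.\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{th:plane}:} Write $\mu=\mu_{Q/P}$ and $\phi=Q/P$.
Radon's inversion formula \cite{Natterer} reads
$$
f(x)=\frac1{4\pi^2}\int_{S^1}u(\omega,\omega\cdot x)\,d\omega,\qquad
u(\omega,s)=\mathrm{p.v.}\int\frac{\partial_pRf(\omega,p)}{s-p}\,dp .
$$
Since $\partial_pRf$ has zero mean in $p$, we have $u=O((1+|s|)^{-2})$. Hence
$\int|u(\omega,\omega\cdot x)|\,d\omega\le C(1+|x|)^{-1}$, and we may
integrate with respect to $\mu$ first.

Fix $\omega$ such that the part of $P$ of degree $d$ does not vanish at
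$\omega^\perp$. This excludes finitely many directions. Then
$|x|\le C(1+|\omega\cdot x|)$ on $\Gamma_P$, and each line $\omega\cdot x=p$
meets $\Gamma_P$ in a finite set. Approximating $u$ by its Poisson integrals,
we obtain
\begin{equation}\label{limit}
\int u(\omega,\omega\cdot x)\,d\mu=\lim_{\epsilon\downarrow0}
\int\partial_pRf(\omega,p)\,\Re{\cal C}(p+i\epsilon)\,dp,\qquad
{\cal C}(\zeta)=\int\frac{d\mu(x)}{\omega\cdot x-\zeta}.
\end{equation}
Let $\Im\zeta>0$. In terms of the roots $r_j$ of $P(r\theta)$, formula
(\ref{polar}) gives
$$
{\cal C}(\zeta)=\int_{\theta\in S^1,\ \theta\cdot\omega>0}\ \sum_j\Res_{r=r_j}
\frac{r\,\phi(r\theta)}{r\,\theta\cdot\omega-\zeta}\,d\theta .
$$
For almost every $\theta$ the rational function here is $O(r^{-2})$ at
infinity. So the sum is minus its residue at $r=\zeta/(\theta\cdot\omega)$.
Substituting $\theta/(\theta\cdot\omega)=\omega+s\omega^\perp$ and
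$ds=(\theta\cdot\omega)^{-2}d\theta$, we find
$$
{\cal C}(\zeta)=-\zeta\int_{-\infty}^\infty
\phi(\zeta\omega+\zeta s\omega^\perp)\,ds .
$$
Except for finitely many $\zeta$, we have
$\phi(\zeta\omega+l\omega^\perp)=\sum_ja_j/(l-l_j)$, with distinct $l_j$ and
$\sum_ja_j=0$. By hyperbolicity no $l_j/\zeta$ is real. Therefore
$$
{\cal C}(\zeta)=-\pi i\sum_ja_j\,\sgn\Im(l_j/\zeta).
$$
Let $\zeta$ tend to a real non-exceptional $p\ne0$. A root $l_j$ with a real
limit has a real limiting $a_j$, and contributes nothing to the real part. The
other roots give
$$
\Re{\cal C}(p+i0)=-\sgn(p)\ \pi i\sum_{\Im l_j\ne0}a_j\,\sgn\Im l_j
=-\sgn(p)\,W(\omega,p).
$$
If the line meets $K$, all the $l_j$ are real, and so $W=0$.

It remains to justify the limit in (\ref{limit}). The function ${\cal C}$ is
algebraic, so it has Puiseux expansions at infinity and at each real
exceptional point $p_0$. The line $\omega\cdot x=p_0$ has $|\mu|$-measure
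zero, whence $\epsilon\,{\cal C}(p_0+i\epsilon)\to0$. So
${\cal C}(\zeta)=O(|\zeta-p_0|^{-\kappa})$ with $0\le\kappa<1$, and dominated
convergence applies. The regions $p>0$ and $p<0$ contribute equally, by the
symmetry $(\omega,p)\mapsto(-\omega,-p)$. This proves
(\ref{plane}).\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{th:boundary}:} Let $\mu\ne0$ be recoverable and
carried by $\partial K$. By Theorem~\ref{th:main}(b), there is a
$K$-hyperbolic $P$ with $P(0)=1$ and $\Gamma_P\subset\partial K$. A ray from
the origin meets $\partial K$ at most once, so $d\le2$.

If $d=1$, then $\overline K$ contains a hyperplane, and $K$ is a half-space or
a slab. If $d=2$, write $P=1+q_1-q_2$, with $q_i$ homogeneous of degree $i$.
For almost every $\omega$ the two roots of $P(r\omega)$ have opposite signs,
so $q_2\ge0$. The open convex sets $K$ and $\{P>0\}$ cut the same interval on
almost every line through the origin, so they coincide. Let
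$L=\{q_1=0\}\cap\{q_2=0\}$, a linear subspace. If $L=\{0\}$, then either $q_2$
is positive definite, or its kernel is a line on which $q_1$ is not
identically zero. So $K$ is an ellipsoid or an elliptic paraboloid. If
$L\ne\{0\}$, then $K$ is the product of $L$ with such a body or with an
interval.

Conversely, let $K=\{P>0\}$ be an ellipsoid or an elliptic paraboloid. Then
$P$ is $K$-hyperbolic, and $x\cdot\nabla P<0$ on $\partial K$. Let
$\deg Q\le N-n+1$. Condition (\ref{mass}) is clear for the ellipsoid. For the
paraboloid, take affine coordinates in which $\partial K$ is $x_1=1-|x'|^2$.
Then $dS/|\nabla P|$ is a constant multiple of $dx'$, and
$(1+|x|)^{-N}|Q|\le C(1+|x'|^2)^{1-n}$, which is integrable on $\RR^{n-1}$. By
Theorem~\ref{th:main}(a), all the listed measures are $N$-recoverable. By part
(b) and the argument above, there are no others.

For a cylinder $K_1\times L$, integrate $f\in\FF_n$ along $L$. The result is
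continuous, decays with exponent $\dim K_1$, and has the same data relative to
$K_1$. So the previous case applies. For a slab or a half-space, the boundary
hyperplanes are themselves among those in (\ref{data}).\hfill$\square$

\medskip\noindent
{\bf Proof of Corollary~\ref{cor:stab}:} If $\mu=\mu_{Q/P}$, take $N$ so large
that (\ref{mass}) and (\ref{degree}) hold. A distribution supported in a
convex body is bounded by a $C^M$ norm on that body
\cite[Theorem 2.3.10]{Hormander}. So (\ref{rec}) implies (\ref{stab}).

Conversely, assume (\ref{stab}). Then $|\mu|(K)=0$. Increase $N$ so that
$k>M$. Take an even $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$. For
$j,l$ as in (\ref{null}), the function
$$
F_\epsilon=\big(1-\chi(p/\epsilon)\big)\,\chi(r_0p)\,p^j\,Y_l(\omega)
$$
corresponds by (\ref{F}) to some $f_\epsilon\in C_c^\infty(\RR^n)$. On
$K^\circ$ we have $Df_\epsilon=-R^*[\chi(p/\epsilon)p^jY_l]$, and this is
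$O(\epsilon^{j-M})$ in the $C^M$ norm. Letting $\epsilon\to0$ in (\ref{stab}),
we obtain (\ref{null}) by dominated convergence. Steps 2--4 of the proof of
Theorem~\ref{th:main}(b) now give $\mu=\mu_{Q/P}$.\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{th:collar}:} The function $\omega\cdot x$ has
exactly two critical points on $\partial K$, both nondegenerate. Near the
maximum, the analytic Morse lemma gives coordinates $v\in\RR^{n-1}$, locally
analytic in $\omega$, such that $\omega\cdot x=h(\omega)-|v|^2$. Write
$w\,dS=g(\omega,v)\,dv$. For small $s=h(\omega)-p>0$ we then have
$$
\varrho=\frac12\,s^{\frac{n-3}2}\int_{S^{n-2}}g(\omega,\sqrt s\,\theta)\,
d\theta .
$$
The integral is even in $\sqrt s$, and hence analytic in $s$. This proves the
assertion about $b$. The same argument applies at the minimum. Between the
critical values $\varrho$ is analytic, being a fibre integral for a proper
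analytic submersion. So, with $\Delta=(p-h(\omega))(p+h(-\omega))$,
$$
\varrho=(-\Delta)^{\frac{n-3}2}\,a\quad\mbox{for }\Delta<0,\qquad
\varrho=0\quad\mbox{for }\Delta>0,
$$
where $a(\omega,p)=a(-\omega,-p)$ is analytic in a neighbourhood of the
compact set $\{\Delta\le0\}$. In this neighbourhood put
$T=(\sgn p)^{n-1}\Delta^{(n-3)/2}a$ for $\Delta>0$, and $T=0$ otherwise. We
claim that, near $\{\Delta\le0\}$ and in the sense of distributions,
\begin{equation}\label{split}
|\partial_p|^{n-1}\varrho=\partial_p^{n-1}T+A,\qquad
A\ \mbox{real-analytic in }(\omega,p).
\end{equation}

For odd $n$ we have $|\partial_p|^{n-1}=(-1)^{(n-1)/2}\partial_p^{n-1}$, and
$\varrho-(-1)^{(n-1)/2}T$ is the analytic function $(-\Delta)^{(n-3)/2}a$.
This gives (\ref{split}).

For even $n$ we have
$|\partial_p|^{n-1}=(-1)^{(n-2)/2}\partial_p^{n-1}{\cal H}$, where
${\cal H}g(p)=\frac1\pi\,\mathrm{p.v.}\int g(s)(p-s)^{-1}ds$. Cut the complex
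$p$-plane along $[-h(-\omega),h(\omega)]$, and choose $\sqrt\Delta\sim p$ at
infinity. The function $\psi=(-1)^{(n-2)/2}(\sqrt\Delta)^{n-3}a$ has boundary
values $\psi(p\pm i0)=\mp i\varrho$ on the cut. Let $\gamma$ be a contour
closely surrounding the cut, chosen locally independent of $\omega$. Cauchy's
formula gives, inside $\gamma$,
$$
\psi(\zeta)=\frac1\pi\int\frac{\varrho(\omega,s)\,ds}{\zeta-s}
+\frac1{2\pi i}\oint_\gamma\frac{\psi(s)\,ds}{s-\zeta}.
$$
The last term is analytic in $(\omega,\zeta)$. Averaging the two boundary
values on the real axis, we see that $(-1)^{(n-2)/2}T-{\cal H}\varrho$ is
analytic. This again gives (\ref{split}).

Choose $\varepsilon$ so that (\ref{split}) holds for
$-h(-\omega)-\varepsilon<p<h(\omega)+\varepsilon$. If
$f\in C_c^\infty(K_\varepsilon)$, then $Rf$ has compact support in this
region. The inversion formula
$f=\frac12(2\pi)^{1-n}R^*|\partial_p|^{n-1}Rf$ \cite{Natterer} and
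(\ref{split}) yield
$$
2(2\pi)^{n-1}\int_{\partial K}fw\,dS
=(-1)^{n-1}\iint T\,\partial_p^{n-1}Rf\,dp\,d\omega+\int f\,R^*A\,dx .
$$
If $f$ is supported in $K$, the left-hand side and the first term on the right
vanish. Hence $R^*A=0$ in $K$. But $R^*A$ is analytic in the connected set
$K_\varepsilon$, so it vanishes there too. In the remaining integral the
regions $p>0$ and $p<0$ contribute equally, and $T=(p-h)^{(n-3)/2}b$ for
$p>h(\omega)$. This is (\ref{collar}).\hfill$\square$

\end{document}
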